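\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\newproof{proof}{Proof}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Counting the trees displayed by a tree-child network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rooted binary phylogenetic network with $k$ reticulations can be resolved into a tree in $2^k$ ways, but many of these may give the same tree. Counting the distinct trees has been known to be \#P-complete since 2013, while the complexity of this problem for tree-child networks has remained open. In this paper, we settle it for both exact and approximate counting. We show that counting the trees displayed by a tree-child network is \#P-complete, even if the network has no non-essential arc, and that the problem nevertheless has a deterministic fully polynomial-time approximation scheme. Both results are based on a formula that expresses the count as a value of an independence polynomial. Furthermore, for a tree-child network with $n$ leaves, we show that a displayed tree can be sampled exactly uniformly in expected time $O(n\log n)$, and that all displayed trees can be listed without repetition in time $O(n)$ per tree. In contrast, for an arbitrary network with $\nu$ vertices and any fixed $\delta>0$, it is NP-hard to approximate the number of displayed trees within a factor of $2^{\nu^{1-\delta}}$.
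\end{abstract}

\end{frontmatter}

\section{Introduction}

Rooted phylogenetic networks describe evolutionary histories that involve hybridization, recombination, or lateral gene transfer. An individual gene usually follows just one of the two lineages that meet at such an event, and so its history is a tree. The set $T(\cN)$ of trees displayed by a network $\cN$ therefore records which gene histories $\cN$ explains, and many methods for scoring and comparing networks are defined in terms of it. All networks and trees in this paper are rooted and binary.

If $\cN$ has $k$ reticulations, then $T(\cN)$ can be generated by trying all $2^k$ ways of keeping one incoming arc at each reticulation. This search may meet the same tree many times. To reduce the repetition, Linz and Semple~\cite{linz22} studied {\it non-essential} arcs, which can be deleted without changing $T(\cN)$. They characterized these arcs in the class of tree-child networks~\cite{cardona09} and showed how to remove them in polynomial time. However, much repetition can remain. For each $m$, there is a tree-child network with no non-essential arc for which the search considers $8^m$ possibilities and finds only $5^m$ trees (see Section~\ref{sec:statement}). This leads to the following questions. How many distinct trees does a given tree-child network display, and can we work with these trees without going through the repetitions?

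The first question has been studied for some time. Linz, St.~John, and Semple~\cite{linz13} proved that computing $|T(\cN)|$ is \#P-complete for arbitrary networks. At the other extreme, a normal network displays exactly $2^k$ trees~\cite{iersel10,willson12}. For tree-child networks, which lie between the two, Cordue et al.~\cite{cordue14} characterized when some tree is displayed twice, Semple and Wicke~\cite{semple25} gave a sharp lower bound on $|T(\cN)|$, and Murakami and Semple~\cite{murakami26} gave a sharp upper bound. The last two papers both record the complexity of computing $|T(\cN)|$ for a tree-child network as an open problem.

In this paper, we answer both questions. We show that computing $|T(\cN)|$ is \#P-complete for tree-child networks, but that $|T(\cN)|$ can be approximated to any given relative accuracy in deterministic polynomial time. No restriction is placed on the level of $\cN$ or on its number of reticulations. We also show how to draw an exactly uniform element of $T(\cN)$ in nearly linear expected time, and how to list $T(\cN)$ in time proportional to the size of the output. The latter removes all repetition from the exhaustive search. Lastly, we show that, for arbitrary networks, even a very crude approximation of $|T(\cN)|$ is NP-hard to obtain.

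We next outline the approach and its sources. We encode a tree-child network as a word by using the lineage taxon strings of Zhang et al.~\cite{zhang23}; see also~\cite{bulteau23}. The displayed trees then correspond to those outcomes of $k$ coin tosses that avoid certain events, any two of which turn out to be independent or disjoint. Such systems are the extremal instances of the Lov\'asz Local Lemma~\cite{guo19,kolipaka11,shearer85}. A well-studied example, and the one closest to ours, is given by the sink-free orientations of a graph~\cite{anand25,bubley97}. The number of solutions of an extremal instance is a value of an independence polynomial at a negative point. General methods for approximating such values~\cite{barvinok16,harvey18,patel17} need the point to be at some distance from the zeros of the polynomial, which extremality alone does not guarantee. Our main technical step, Theorem~\ref{t:slack}, provides a margin that is the same for all tree-child networks. It is obtained by tossing biased coins and reading the word in both directions.

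The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and the translation between networks and words. In Section~\ref{sec:statement}, we introduce conflict graphs and state the counting formula and the two main results. The formula and \#P-completeness are established in Section~\ref{sec:exact}, and the approximation scheme in Section~\ref{sec:approx}. The sampling and listing algorithms are given in Section~\ref{sec:algorithms}, and arbitrary networks are considered in Section~\ref{sec:arbitrary}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $X$ is a finite set of size $n\ge 2$, and logarithms are natural.\\

\noindent{\bf Phylogenetic networks.} A {\it phylogenetic network on $X$} is an acyclic directed graph without parallel arcs in which each vertex is of one of four kinds: the unique {\it root}, with in-degree zero and out-degree two; a {\it tree vertex}, with in-degree one and out-degree two; a {\it reticulation}, with in-degree two and out-degree one; or a {\it leaf}, with in-degree one and out-degree zero. The set of leaves is $X$. A {\it phylogenetic $X$-tree} is such a network with no reticulation. We also regard a single labeled vertex as a phylogenetic tree, and we identify two trees if there is an isomorphism between them that fixes each leaf.

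A network is {\it tree-child} if every non-leaf vertex has a child that is not a reticulation. A {\it tree path} is a directed path on which no vertex, except possibly the first, is a reticulation.\\

\noindent{\bf Displayed trees.} A {\it switching} of a network $\cN$ on $X$ is a choice of one incoming arc for each reticulation. It {\it yields} the phylogenetic $X$-tree obtained by deleting the incoming arcs that were not chosen, taking the minimal subtree that connects $X$, and suppressing all vertices with in-degree one and out-degree one. The trees that arise in this way are {\it displayed} by $\cN$, and they form the set $T(\cN)$. An arc directed into a reticulation of a tree-child network is {\it non-essential} if every tree in $T(\cN)$ is yielded by a switching that does not choose it. All other arcs of a tree-child network are {\it essential}.\\

\noindent{\bf Approximation.} A number $a$ {\it approximates $b>0$ within a factor of $c$} if $b/c\le a\le cb$. A {\it fully polynomial-time approximation scheme} for a counting problem is a deterministic algorithm that, given an instance and $\varepsilon\in(0,1)$, approximates the answer within a factor of $e^\varepsilon$ in time polynomial in $1/\varepsilon$ and the size of the instance. As usual, \#P-hardness refers to polynomial-time Turing reductions.\\

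\noindent{\bf Words.} A {\it $2$-word} is a non-empty word in which no letter occurs more than twice. A letter is {\it single} if it occurs once and {\it double} if it occurs twice. The two positions of a double letter $x$ are denoted by $l(x)$ and $r(x)$, where $l(x)<r(x)$. A {\it selection} is a set of positions that contains exactly one position of each letter. It {\it spells} the word obtained by reading these positions from left to right.

We end this section with the encoding of~\cite{zhang23} in the form that we need, and include a proof for completeness. Let $\cN$ be a tree-child network on $X$. For each non-leaf vertex, fix an arc to a child that is not a reticulation. Call these arcs {\it path arcs}, and all others {\it side arcs}. The head of a path arc has in-degree one, so the path arcs partition the vertices into tree paths $P_x$ with $x\in X$, where $P_x$ ends at $x$. Let $s_x$ be the first vertex of $P_x$. Each side arc is directed into some $s_y$, and we label it $y$. Let $w_x$ be the sequence of labels of the side arcs that leave $P_x$, read from $s_x$ towards $x$. Concatenate the words $w_x$ in any order, with a new single letter between each two consecutive ones. We call the result a {\it word of $\cN$}.

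The number of occurrences of $y\in X$ in this word is the in-degree of $s_y$. Hence it is a $2$-word whose double letters correspond to the reticulations of $\cN$, and whose selections correspond to the switchings of $\cN$. In particular, $\cN$ has fewer than $n$ reticulations and the word has length less than $3n$. It can be constructed in time $O(n)$.

\begin{lemma}\label{l:word}
Let $w$ be a word of a tree-child network $\cN$ on $X$. Two switchings of $\cN$ yield the same tree if and only if the corresponding selections of $w$ spell the same word.
\end{lemma}

\begin{proof}
Order $X$ so that $x<y$ whenever $s_y$ is a proper descendant of $s_x$. Then every side arc that leaves $P_x$ has a label greater than $x$. Fix a switching that yields $\cT$, and let $w'_x$ be the subsequence of $w_x$ given by the side arcs that are not deleted. Because of the separating letters, the spelled word carries the same information as the family $(w'_x)_{x\in X}$. It thus suffices to show that this family and $\cT$ determine each other.

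No path arc is deleted, and so the non-leaf vertices of $\cT$ are the tails of the remaining side arcs. Hence $\cT$ is obtained by taking, for each $x$, a directed path that ends at $x$ and has one non-leaf vertex for each letter of $w'_x$, and then joining the vertex for the letter $y$ to the first vertex of the path for $y$. Conversely, the vertices on the path for $x$ are precisely the vertices of $\cT$ whose smallest descendant leaf is $x$. The letter of such a vertex is the smallest descendant leaf of its child that is not on this path. Thus $\cT$ determines $w'_x$.\qed
\end{proof}

Every $2$-word arises in essentially this way~\cite{bulteau23}. Given a $2$-word $w$ of length $m$, take a directed path $u_1,u_2,\ldots,u_m,x_0$, where $x_0$ is a new leaf. For a single letter $x$ in position $i$, add a leaf $x$ with parent $u_i$. For a double letter $x$, add a reticulation with parents $u_{l(x)}$ and $u_{r(x)}$ whose child is a leaf $x$. The resulting network $\cN(w)$ is tree-child, and one of its words is $w$ followed by single letters.

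\section{Conflict Graphs and Statement of the Main Results}\label{sec:statement}

Let $\cN$ be a tree-child network. A reticulation $v$ of $\cN$ is {\it short} if there is a tree path from one parent of $v$ to the other whose interior vertices are parents of pairwise distinct reticulations. In this case, let $D_v$ be the set that consists of $v$ and these reticulations, and let $d_v=|D_v|$. The {\it conflict graph} of $\cN$ has the short reticulations as its vertices, and distinct vertices $u$ and $v$ are adjacent if $D_u\cap D_v\ne\emptyset$. For a set $I$ of short reticulations, we write $d(I)=\sum_{v\in I}d_v$.

\begin{theorem}\label{t:formula}
Let $\cN$ be a tree-child network with $k$ reticulations. Then
$$|T(\cN)|=\sum_{I}(-1)^{|I|}\,2^{k-d(I)},$$
where the sum is over all independent sets $I$ of the conflict graph of $\cN$, including the empty set.
\end{theorem}

To illustrate, let $w=abcabc$. All three reticulations of $\cN(w)$ are short, each has $d_v=3$, and the conflict graph is a triangle. Hence $\cN(w)$ displays $8-3=5$ trees, which correspond to $abc$, $acb$, $bac$, $bca$, and $cab$. The words $acb$ and $bac$ are spelled only by the selections $\{1,3,5\}$ and $\{2,4,6\}$, respectively, so every arc is essential. Concatenating $m$ copies of $w$ on disjoint alphabets gives the example mentioned in the introduction.

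Theorem~\ref{t:formula} also explains earlier counts. A normal network has no short reticulation, and so it displays $2^k$ trees. Each of the extremal networks constructed in~\cite{murakami26} has exactly one short reticulation $v$, for which $d_v=k$, and so it displays $2^k-1$ trees.

Our two main results concern the following problem.\\

\noindent{\sc \#Displayed-Trees}\\
\noindent{\bf Input.} A phylogenetic network $\cN$.\\
\noindent{\bf Output.} The number $|T(\cN)|$.

\begin{theorem}\label{t:hard}
{\sc \#Displayed-Trees} is {\rm \#P}-complete for tree-child networks. This remains true if every arc is essential and the child of every reticulation is a leaf.
\end{theorem}

\begin{theorem}\label{t:fptas}
{\sc \#Displayed-Trees} has a fully polynomial-time approximation scheme for tree-child networks.
\end{theorem}

\section{Proofs of Theorems~\ref{t:formula} and~\ref{t:hard}}\label{sec:exact}

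In this and the next two sections, $\cN$ is a tree-child network on $X$ with $k$ reticulations, $w$ is a word of $\cN$, and $G$ is the conflict graph of $\cN$, with vertex set $V$. We identify each reticulation with its double letter. If a vertex of out-degree two is the parent of a reticulation, then its other outgoing arc must be a path arc. It follows that a double letter $x$ is short precisely if the letters strictly between $l(x)$ and $r(x)$ are double and pairwise distinct. In this case, $D_x$ consists of these letters and $x$.

The {\it window} of a double letter $x$ is $W_x=\{l(x),l(x)+1,\ldots,r(x)-1\}$. We say that $x$ is {\it movable} in a selection $\sigma$ if $\sigma\cap W_x=\emptyset$. Note that then $r(x)\in\sigma$. A selection is {\it leftmost} if it has no movable letter. The next lemma is the familiar fact that a subsequence has a unique greedy embedding.

\begin{lemma}\label{l:leftmost}
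Each tree in $T(\cN)$ corresponds to exactly one leftmost selection of $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:word}, we may consider the selections that spell a given word. If $x$ is movable, then replacing $r(x)$ with $l(x)$ does not change the spelled word. Thus a selection that minimizes the sum of its positions is leftmost.

Now suppose that two distinct selections $i_1<i_2<\cdots$ and $j_1<j_2<\cdots$ spell the same word. Let $h$ be the first index at which they differ, say $i_h<j_h$. Then $i_h=l(x)$ and $j_h=r(x)$ for some $x$. Either $h=1$ or $j_{h-1}=i_{h-1}<l(x)$. Hence $x$ is movable in the second selection.\qed
\end{proof}

\begin{lemma}\label{l:disjoint}
In every selection of $w$, the movable letters are short and form an independent set of $G$.
\end{lemma}

\begin{proof}
If $x$ is not short, then $W_x$ contains all positions of some letter, and so $x$ is not movable. Suppose that $x$ and $y$ are movable, where $r(x)<r(y)$. Since $r(x)$ is selected, it is not in $W_y$, and so $r(x)<l(y)$. Thus $W_x$ and $W_y$ are disjoint. A letter in $D_x\cap D_y$ would have one position in each of these windows, and neither position would be selected. Hence $D_x\cap D_y=\emptyset$.\qed
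\end{proof}

For $S\subseteq V$ and a vector $p=(p_x)_{x\in V}$, let
$$Z_S(p)=\sum_{I}(-1)^{|I|}\prod_{x\in I}p_x,$$
where the sum is over the independent sets of $G$ contained in $S$. For $x\in V$, let $\alpha_x$ (resp.\ $\beta_x$) be the number of positions strictly between $l(x)$ and $r(x)$ that hold the first (resp.\ second) occurrence of a letter. Then $\alpha_x+\beta_x=d_x-1$.

\begin{lemma}\label{l:probability}
Let $0<q<1$. Form a random selection by choosing, independently for each double letter $y$, the position $r(y)$ with probability $q$ and the position $l(y)$ otherwise. For each $S\subseteq V$, the probability that no letter in $S$ is movable is $Z_S(p)$, where
$$p_x=q^{1+\alpha_x}(1-q)^{\beta_x}.$$
\end{lemma}

\begin{proof}
For $x\in V$, let $B_x$ be the event that $x$ is movable. The window $W_x$ contains exactly one position of each letter in $D_x$, and no other position. Of these positions, $1+\alpha_x$ are first occurrences and $\beta_x$ are second occurrences. Thus $B_x$ has probability $p_x$ and depends only on the choices for the letters in $D_x$. If $I$ is an independent set of $G$, then the sets $D_x$ with $x\in I$ are pairwise disjoint, and so $\bigcap_{x\in I}B_x$ has probability $\prod_{x\in I}p_x$. Otherwise, this intersection is empty by Lemma~\ref{l:disjoint}. The lemma follows by inclusion-exclusion.\qed
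\end{proof}

\noindent{\it Proof of Theorem~\ref{t:formula}.}
Apply Lemma~\ref{l:probability} with $q=\frac12$ and $S=V$, so that $p_x=2^{-d_x}$. By Lemma~\ref{l:disjoint}, there are $2^kZ_V(p)$ leftmost selections. By Lemma~\ref{l:leftmost}, this number is $|T(\cN)|$.\qed

\bigskip

\noindent{\it Proof of Theorem~\ref{t:hard}.}
Whether a selection is leftmost can be checked in polynomial time, so the problem is in \#P by Lemma~\ref{l:leftmost}. We reduce from counting the independent sets of a graph, which is \#P-complete~\cite{provan83}.

Let $H$ be a simple graph with $h\ge2$ vertices. We use the vertices and edges of $H$ as letters. For each vertex $v$, form the block
$$v\;a_1\,a_2\cdots a_{h-1}\;v,$$
where $a_1,a_2,\ldots,a_{h-1}$ are the edges incident with $v$ followed by $h-1-\deg(v)$ new {\it padding letters}. For each padding letter, form a further block that consists of this letter alone. Let $w_H$ be the concatenation of all blocks, with a new single letter between each two consecutive blocks. Then $w_H$ is a $2$-word of length $O(h^2)$. Let $\cN=\cN(w_H)$, and note that the child of each reticulation of $\cN$ is a leaf.

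The two occurrences of an edge or a padding letter are separated by a single letter. Hence the short letters are precisely the vertices of $H$, each has $d_v=h$, and the conflict graph of $\cN$ is $H$. Let $i_j$ be the number of independent sets of $H$ of size $j$. By Theorem~\ref{t:formula},
$$(-1)^h\,2^{h^2-k}\,|T(\cN)|=\sum_{j=0}^{h}i_j\,(-2^h)^{h-j}.$$
Since $0\le i_j\le\binom hj<2^h$, the numbers $i_j$ are the digits of the left-hand side in base $-2^h$. They are found by repeatedly taking the residue modulo $2^h$, subtracting it, and dividing by $-2^h$. Thus $\sum_j i_j$ can be computed from $|T(\cN)|$ in polynomial time.

It remains to show that every arc of $\cN$ is essential. By Lemma~\ref{l:word}, we need, for each position of a double letter, a spelled word that can only be spelled by using this position. For an edge or a padding letter, the selected position is always determined by the order of this letter relative to the single letters. For a vertex $v$, take a selection that contains the prescribed position of $v$ and the position of $a_1$ in the block of $v$. The spelled word determines the position of $a_1$, and the order of $v$ and $a_1$ then determines the position of $v$.\qed

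\section{Proof of Theorem~\ref{t:fptas}}\label{sec:approx}

We will approximate $\log|T(\cN)|$ by truncating a power series that is evaluated at $\frac12$. The main work is to show that this series is still small at a fixed point beyond $\frac12$. To this end, Lemmas~\ref{l:biased} and~\ref{l:long} provide three vectors at which a multivariate version of the series converges, and Theorem~\ref{t:slack} combines them.

A vector $p$ of non-negative reals is {\it admissible} if $Z_S(p)>0$ for all $S\subseteq V$. Since $Z_S$ has constant term $1$, we can define $F_S=-\log Z_S$ as a formal power series in the variables $p_x$. We write $F=F_V$, and we call a non-empty subset of $V$ {\it connected} if it induces a connected subgraph of $G$. The following properties are standard (see~\cite{scott05}) and hold for every graph.

\begin{lemma}\label{l:series}
The series $F$ has the following properties.
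\begin{enumerate}[{\rm (i)}]
\item All coefficients of $F$ are non-negative.
\item If $C$ is connected, then the coefficient of $\prod_{x\in C}p_x$ in $F$ is at least $1$.
\item If $p$ is admissible, then $F$ converges at $p$ to $-\log Z_V(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in S\subseteq V$, let $R_{x,S}=1-Z_S/Z_{S-\{x\}}$. Let $y_1,y_2,\ldots,y_m$ be the neighbors of $x$ in $S$, and let $S_i=S-\{x,y_1,\ldots,y_{i-1}\}$. Then $Z_S=Z_{S_1}-p_xZ_{S_{m+1}}$, and so
\begin{equation}\label{eq:recursion}
R_{x,S}=p_x\,\frac{Z_{S_{m+1}}}{Z_{S_1}}=p_x\prod_{i=1}^m\frac1{1-R_{y_i,S_i}}.
\end{equation}
We use (\ref{eq:recursion}) and induction on $|S|$ three times. First, $R_{x,S}$ has non-negative coefficients and no constant term. Second, if $C$ is connected and $x\in C\subseteq S$, then $\prod_{y\in C}p_y$ has coefficient at least $1$ in $R_{x,S}$. Indeed, each component $C'$ of the subgraph induced by $C-\{x\}$ contains a neighbor of $x$. If $y_i$ is the first such neighbor, then $C'\subseteq S_i$, and so the $i$-th factor in (\ref{eq:recursion}) supplies the monomial of $C'$. Third, if $p$ is admissible, then $R_{x,S}$ converges at $p$ to $1-Z_S(p)/Z_{S-\{x\}}(p)$. This is because, by induction and admissibility, each $R_{y_i,S_i}$ converges to a number in $[0,1)$.

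Now write $V=\{x_1,x_2,\ldots,x_t\}$ and $V_j=\{x_j,x_{j+1},\ldots,x_t\}$. Then
$$F=\sum_{j=1}^t-\log(1-R_{x_j,V_j})=\sum_{j=1}^t\sum_{i\ge1}\frac{(R_{x_j,V_j})^i}{i}.$$
This gives (i) and (iii). For (ii), consider the smallest $j$ with $x_j\in C$.\qed
\end{proof}

\begin{lemma}\label{l:biased}
Let $0<q<1$. The vectors given by
$$p^+_x=q^{1+\alpha_x}(1-q)^{\beta_x}\qquad\text{and}\qquad p^-_x=q^{1+\beta_x}(1-q)^{\alpha_x}$$
are admissible, and $Z_V(p^+)$ and $Z_V(p^-)$ are both at least $(1-q)^k$.
\end{lemma}

\begin{proof}
In Lemma~\ref{l:probability}, the selection that contains $l(y)$ for every double letter $y$ has probability $(1-q)^k$ and has no movable letter. Hence $Z_S(p^+)\ge(1-q)^k$ for all $S\subseteq V$. The proofs of Lemmas~\ref{l:disjoint} and~\ref{l:probability} use only that $w$ is a $2$-word, so the same argument applies to the reverse of $w$. Reversal preserves the short letters, the sets $D_x$, and therefore $G$, while it interchanges $\alpha_x$ and $\beta_x$. Thus $Z_S(p^-)\ge(1-q)^k$ for all $S\subseteq V$.\qed
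\end{proof}

If $q$ is slightly larger than $\frac12$, then the geometric mean of $p^+_x$ and $p^-_x$ exceeds $2^{-d_x}$ unless $d_x$ is large. The next vector compensates for the large values of $d_x$. The argument is of the kind that is used for polymer systems~\cite{gruber71}.

\begin{lemma}\label{l:long}
The vector given by $p^\circ_x=\frac1{35}\left(\frac34\right)^{d_x}$ is admissible, and $Z_V(p^\circ)\ge\left(\frac56\right)^k$.
\end{lemma}

\begin{proof}
Suppose that the windows of two short letters $x$ and $y$ meet, where $l(x)<l(y)$. As $x$ is short, we have $l(x)<l(y)<r(x)<r(y)$, and so $y\in D_x$ and $x\in D_y$. Hence, if a position lies in the windows of exactly $t$ short letters, then $d_x\ge t$ for each of them. Now let $a$ be a double letter. If $a\in D_x$, then $W_x$ contains one of the two positions of $a$. Since $t(0.9)^t<3.5$ for every integer $t\ge0$, it follows that
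\begin{equation}\label{eq:seven}
\sum_{x\in V:\,a\in D_x}(0.9)^{d_x}\le7.
\end{equation}

For $S\subseteq V$ and a set $A$ of double letters, let $S^A=\{x\in S:D_x\cap A=\emptyset\}$, and write $S^a$ for $S^{\{a\}}$. In the rest of the proof, all polynomials are evaluated at $p^\circ$. We show by induction on $|S|$ that $Z_S>0$, and that $Z_S\ge\frac56Z_{S^a}$ for every double letter $a$. This is clear if $S$ is empty. Otherwise, let $a$ be any double letter with $S^a\ne S$, noting that there is at least one. Since $S-S^a$ is a clique of $G$,
$$Z_S=Z_{S^a}-\sum_{x\in S-S^a}p^\circ_x\,Z_{S^{D_x}}.$$
For each $x\in S-S^a$, applying the induction hypothesis once for each letter in $D_x-\{a\}$ gives $Z_{S^{D_x}}\le\left(\frac65\right)^{d_x-1}Z_{S^a}$. Therefore, by (\ref{eq:seven}),
$$Z_S\ge\left(1-\tfrac1{35}\cdot\tfrac56\cdot7\right)Z_{S^a}=\tfrac56Z_{S^a}>0.$$
As $Z_S>0$, the required inequality also holds for the letters $a$ with $S^a=S$. This completes the induction. Applying the inequality to all $k$ double letters in turn gives $Z_V\ge\left(\frac56\right)^kZ_\emptyset=\left(\frac56\right)^k$.\qed
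\end{proof}

Let $f(z)=\sum_{j\ge1}c_jz^j$ be the series obtained from $F$ by substituting $z^{d_x}$ for each $p_x$. By Lemma~\ref{l:biased} with $q=\frac12$, the vector $(2^{-d_x})_{x\in V}$ is admissible. Hence, by Theorem~\ref{t:formula} and Lemma~\ref{l:series}, each $c_j$ is non-negative and
\begin{equation}\label{eq:count}
|T(\cN)|=2^ke^{-f(1/2)}.
\end{equation}

\begin{theorem}\label{t:slack}
For every tree-child network with $k$ reticulations,
$$\sum_{j\ge1}c_j\,(0.503)^j\le k.$$
\end{theorem}

\begin{proof}
Take $q=\frac59$ in Lemma~\ref{l:biased}, and set
$$p^*_x=(p^+_x)^{16/33}\,(p^-_x)^{16/33}\,(p^\circ_x)^{1/33}.$$
The coefficients of $F$ are non-negative, so we may apply the weighted inequality of arithmetic and geometric means to each monomial. Together with Lemmas~\ref{l:series}--\ref{l:long}, this gives
$$F(p^*)\le\tfrac{16}{33}F(p^+)+\tfrac{16}{33}F(p^-)+\tfrac1{33}F(p^\circ)\le k\log\tfrac94\le k.$$
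Since $\alpha_x+\beta_x=d_x-1$, we have $p^+_xp^-_x=q^{d_x+1}(1-q)^{d_x-1}=\frac54\left(\frac{20}{81}\right)^{d_x}$. Hence
$$(p^*_x)^{33}=\frac{(5/4)^{16}}{35}\left(2^{-33}\cdot\frac32\left(\frac{80}{81}\right)^{16}\right)^{d_x}.$$
Now $(5/4)^{16}>35$ and $\frac32\left(\frac{80}{81}\right)^{16}>1.22>1.006^{33}$. Thus $p^*_x\ge(0.503)^{d_x}$ for each $x\in V$, and so $f(0.503)\le F(p^*)\le k$.\qed
\end{proof}

We can now establish Theorem~\ref{t:fptas}. The coefficients of $f$ are computed from connected sets, in the manner of~\cite{helmuth20,patel17}. Although $G$ can have arbitrarily large degree, Theorem~\ref{t:slack} also bounds the number of sets that are needed.\\

\noindent{\it Proof of Theorem~\ref{t:fptas}.}
We may assume that $k\ge1$. Let $L$ be the smallest integer with $1.006^L\ge2k/\varepsilon$, so that $L=O(\log(2k/\varepsilon))$. By Theorem~\ref{t:slack},
$$0\le\sum_{j>L}c_j2^{-j}\le1.006^{-L}\,k\le\frac\varepsilon2.$$
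By (\ref{eq:count}), it suffices to evaluate $2^k\exp(-\sum_{j\le L}c_j2^{-j})$ within a factor of $e^{\varepsilon/2}$. The sum in the exponent lies in $[0,k]$, so this takes polynomial time once $c_1,c_2,\ldots,c_L$ are known.

For $C\subseteq V$, let $F^{[C]}$ be the sum of those terms of $F$ in which the variables that occur are exactly the $p_x$ with $x\in C$. Setting the variables outside $S$ to zero turns $F$ into $F_S$. Thus $F_S=\sum_{C\subseteq S}F^{[C]}$ and, by M\"obius inversion,
\begin{equation}\label{eq:mobius}
F^{[C]}=\sum_{S\subseteq C}(-1)^{|C|-|S|}F_S.
\end{equation}
If $C$ is the union of two disjoint non-empty sets $C_1$ and $C_2$ with no edge between them, then $F_C=F_{C_1}+F_{C_2}$, and so $F^{[C]}=0$. Moreover, after the substitution $p_x=z^{d_x}$, each term of $F^{[C]}$ has degree at least $d(C)$. Hence only the members of
$$\cC=\{C\subseteq V: C\text{ is connected and }d(C)\le L\}$$
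contribute to $c_1,c_2,\ldots,c_L$. By Lemma~\ref{l:series}(ii) and Theorem~\ref{t:slack},
$$|\cC|\le\sum_{j\le L}c_j\le k2^L.$$
Each member of $\cC$ of size at least two arises from a smaller member by adding one vertex. Therefore $\cC$ can be listed in time polynomial in $n$ and $2^L$.

Lastly, let $C\in\cC$, and note that $|C|\le L$. For each $S\subseteq C$, substituting $p_x=z^{d_x}$ in $Z_S$ gives a polynomial of degree at most $L$ whose coefficients are integers of absolute value at most $2^L$. It can be found by inspecting all subsets of $S$, and the first $L$ coefficients of its logarithm can then be computed exactly in time polynomial in $L$. By (\ref{eq:mobius}), the contribution of $C$ is thus obtained in time $2^{O(L)}$. The total time is $n^{O(1)}2^{O(L)}$, which is polynomial in $n$ and $1/\varepsilon$.\qed

\bigskip

The degree of this polynomial is in the hundreds, and we have not tried to optimize it. A much faster randomized alternative is given in Corollary~\ref{c:fpras}.

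\section{Sampling and Listing the Trees of a Tree-Child Network}\label{sec:algorithms}

A uniformly random switching favors the trees that are yielded many times. In this section, we first remove this bias and then show how to list $T(\cN)$ without repetition. The following algorithm is an instance of partial rejection sampling, which is due to Guo, Jerrum, and Liu~\cite{guo19}.\\

\noindent{\sc Sample Displayed Tree}\\
\noindent{\bf Input.} A tree-child network $\cN$.\\
\noindent{\bf Output.} A tree in $T(\cN)$.
\begin{enumerate}[{\bf 1.}]
\item Construct a word of $\cN$.
\item For each double letter, select one of its positions by tossing a fair coin.
\item While the set $I$ of movable letters is non-empty, toss the coins of all letters in $\bigcup_{x\in I}D_x$ again.
\item Return the tree that corresponds to the current selection.
\end{enumerate}

Its analysis uses the next result of~\cite{guo19}; see also~\cite{guo20,kolipaka11}.

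\begin{theorem}\label{t:prs}
Consider finitely many independent random variables and events $B_1,B_2,\ldots,B_m$, each of which is determined by a specified set of the variables. Suppose that any two of the events whose sets meet are disjoint. Let $\pi_i$ be the probability that $B_i$ is the only event that occurs, and suppose that the probability $\pi_\emptyset$ that no event occurs is positive. Sample all variables and then, for as long as some event occurs, resample the variables of all events that occur. This process stops with probability one, and its outcome has the original distribution conditioned on no event occurring. The expected number of times that $B_i$ is resampled is $\pi_i/\pi_\emptyset$.
\end{theorem}

\begin{theorem}\label{t:sample}
Let $\cN$ be a tree-child network with $n$ leaves and $k$ reticulations. Then {\sc Sample Displayed Tree} returns each tree in $T(\cN)$ with probability exactly $1/|T(\cN)|$. In expectation, it tosses at most $63k$ coins and takes time $O(n\log n)$.
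\end{theorem}

\begin{proof}
By Lemma~\ref{l:disjoint}, Theorem~\ref{t:prs} applies to the events that $x$ is movable, for $x\in V$, with the sets $D_x$. The final selection is therefore uniform among the leftmost selections, and the first assertion follows from Lemma~\ref{l:leftmost}.

Let $p_x=2^{-d_x}$. If $x$ is movable, then none of its neighbors is, while the events of its non-neighbors depend only on coins outside $D_x$. Hence $\pi_x=p_xZ_S(p)$, where $S$ consists of the vertices other than $x$ that are not adjacent to $x$. That is, $\pi_x=-p_x\,\partial Z_V/\partial p_x$. As $\pi_\emptyset=Z_V(p)$, the expected number of tosses in Step~3 is
$$\sum_{x\in V}d_x\frac{\pi_x}{\pi_\emptyset}=\tfrac12f'\!\left(\tfrac12\right)=\sum_{j\ge1}j\,1.006^{-j}\,c_j(0.503)^j\le62k.$$
Here we have used Theorem~\ref{t:slack} and $j\,1.006^{-j}\le1/(e\log1.006)<62$. Step~2 uses another $k$ tosses.

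For the running time, store the selected positions and the movable letters in two balanced search trees. A letter $x$ is movable precisely if $r(x)$ is selected and the preceding selected position, if there is one, is less than $l(x)$. Changing the position of one letter can thus affect only this letter and the letters at the selected positions that follow its old and its new position. Each toss is therefore processed in time $O(\log n)$, and the remaining work takes time $O(n\log n)$.\qed
\end{proof}

\begin{corollary}\label{c:fpras}
There is a randomized algorithm that, given a tree-child network $\cN$ with $n$ leaves and $\varepsilon\in(0,1)$, approximates $|T(\cN)|$ within a factor of $e^\varepsilon$ with probability at least $\frac34$, and takes expected time $O(\varepsilon^{-2}n^3\log n)$.
\end{corollary}

\begin{proof}
Order the short letters so that $r(x_1)<r(x_2)<\cdots<r(x_t)$. Let $\theta_j$ be the probability, for a uniform selection, that $x_j$ is not movable given that none of $x_1,\ldots,x_{j-1}$ is. Then $|T(\cN)|=2^k\prod_j\theta_j$. If $x_j$ is movable, then replacing $r(x_j)$ with $l(x_j)$ removes no position from the windows of $x_1,\ldots,x_{j-1}$, and afterwards $x_j$ is not movable. This map is injective, so $\theta_j\ge\frac12$.

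The proof of Theorem~\ref{t:sample} also applies if only the letters in a set $S\subseteq V$ are tested in Step~3, because $F_S$ consists of some of the terms of $F$. We can therefore estimate each $\theta_j$ by the mean of $N$ independent trials, each of which takes expected time $O(n\log n)$. The product of these estimates is unbiased, and its variance divided by its squared mean is at most $(1+1/N)^k-1$. By Chebyshev's inequality, $N=O(k/\varepsilon^2)$ suffices.\qed
\end{proof}

We finish this section by returning to the exhaustive search that motivated~\cite{linz22}. Since writing down a tree takes time proportional to $n$, the time bound in the next theorem is optimal.

\begin{theorem}\label{t:list}
Let $\cN$ be a tree-child network with $n$ leaves. The trees in $T(\cN)$ can be listed, each exactly once, in time $O(n\,|T(\cN)|)$ and space $O(n^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:leftmost}, it suffices to list the leftmost selections. Order the double letters so that $l(x_1)<l(x_2)<\cdots<l(x_k)$. For a leftmost selection $\sigma$, let $h(\sigma)$ be the largest $i$ with $r(x_i)\in\sigma$, where $h(\sigma)=0$ if there is no such $i$.

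Suppose that $h(\sigma)=i>0$, and obtain $\sigma'$ from $\sigma$ by replacing $r(x_i)$ with $l(x_i)$. We claim that $\sigma'$ is leftmost. Assume that $x_j$ is movable in $\sigma'$. Then $r(x_j)\in\sigma'$, and so $j<i$. As $x_j$ is not movable in $\sigma$, its window contains $r(x_i)$. But $l(x_j)<l(x_i)<r(x_i)$, so this window also contains $l(x_i)$, a contradiction. Taking $\sigma'$ to be the parent of $\sigma$ thus arranges the leftmost selections in a rooted tree of depth at most $k$, which we traverse by depth-first search.

The children of $\sigma$ are the leftmost selections $\tau$ obtained by replacing $l(x_i)$ with $r(x_i)$ for some $i>h(\sigma)$. If a letter $y$ is movable after such a replacement, then $l(x_i)\in W_y$, and so $r(y)$ is the first position of $\tau$ after $l(x_i)$. Thus only one letter has to be tested. The test takes constant time once we have tabulated, for every position of $w$, the nearest positions of $\sigma$ on either side. Hence the children of $\sigma$, and the tree that corresponds to $\sigma$, are found in time $O(n)$. The search stores $O(n)$ numbers at each depth.\qed
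\end{proof}

\section{Approximate Counting in Arbitrary Phylogenetic Networks}\label{sec:arbitrary}

In this section, we show that Theorem~\ref{t:fptas} does not extend to arbitrary networks unless $\mathrm P=\mathrm{NP}$. We use the following gap version of bounded three-dimensional matching. By a result of Petrank~\cite{petrank94}, there are an integer $B\ge3$ and a constant $\gamma\in(0,1)$ for which it is NP-hard.\\

\noindent{\sc Gap-Matching}\\
\noindent{\bf Input.} A set $U$ of size $3m$ and $3$-element subsets $C_1,C_2,\ldots,C_s$ of $U$ such that each element of $U$ lies in at least one and at most $B$ of them. It is promised that the maximum number of pairwise disjoint sets among them is either $m$ or at most $(1-\gamma)m$.\\
\noindent{\bf Question.} Is this maximum equal to $m$?\\

\noindent Note that $s\le Bm$.

We also need, for each $N\ge2$, a network of polynomial size that displays every phylogenetic tree on $\{1,2,\ldots,N\}$. Such {\it universal} networks are known~\cite{zhang16}, and the following one suffices. For each $x$, take a path that ends at the leaf $x$ and whose side arcs are labeled by $N$ consecutive copies of the sequence $x+1,x+2,\ldots,N$. For each $y\ge2$, direct all arcs labeled $y$ into a new vertex placed at the start of the path for $y$, and refine this vertex into a chain of reticulations. As in the proof of Lemma~\ref{l:word}, grouping the vertices of a tree by their smallest descendant leaf describes the tree by words $w'_x$ of distinct letters greater than $x$. Each such word is a subsequence of the labels along the path for $x$, and so every tree is displayed.

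\begin{theorem}\label{t:inapprox}
For each fixed $\delta\in(0,1)$, it is {\rm NP}-hard to approximate $|T(\cN)|$ within a factor of $2^{\nu^{1-\delta}}$, where $\cN$ is a phylogenetic network with $\nu$ vertices.
\end{theorem}

\begin{proof}
Consider an instance of {\sc Gap-Matching}. We may assume that $m$ exceeds any given constant. Set $M=m^2$, and let $X_u$ with $u\in U$ be pairwise disjoint sets of $M$ labels each. Construct a network $\cN_0$ in polynomial time as follows.
\begin{enumerate}
\item Take a directed path $a_1,b_1,a_2,b_2,\ldots,a_s,b_s,x_0$, where $x_0$ is a new leaf, and attach a new leaf $x_i$ to each $b_i$.
\item For each $i$, add a universal network $\cU_i$ on $\bigcup_{u\in C_i}X_u$, and an arc from $a_i$ to its root.
\item For each label that occurs more than once, identify all leaves with this label, attach a new leaf to the resulting vertex and move the label to it, and refine that vertex into a chain of reticulations.
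\end{enumerate}
An {\it assignment} maps each label in each $X_u$ to an index $i$ with $u\in C_i$. A switching of $\cN_0$ determines an assignment through the reticulations created in Step~3. It yields the tree on $\{x_0,x_1,\ldots,x_s\}$ from Step~1 in which, for each $i$ that receives a label, a tree on the labels assigned to $i$ is attached immediately above $b_i$. As each $\cU_i$ is universal, all assignments and all choices of the attached trees occur. Moreover, both can be read off the resulting tree. Thus
\begin{equation}\label{eq:assign}
|T(\cN_0)|=\sum_{\varphi}\prod_{i=1}^st\bigl(|\varphi^{-1}(i)|\bigr),
\end{equation}
where $\varphi$ ranges over all assignments, $t(0)=1$, and, for $j\ge1$,
$$t(j)=(2j-3)!!=\frac{2^j}{2\sqrt\pi}\int_0^\infty\xi^{j-3/2}e^{-\xi}\,d\xi$$
is the number of phylogenetic trees on $j$ leaves. Let $A=(6^MM!)^{3m}$ and $\Lambda=t(3M)^m$. In what follows, $K_1$, $K_2$, and $K_3$ are positive constants that do not depend on the instance. By Stirling's formula,
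\begin{equation}\label{eq:yes}
\Lambda\ge K_1^{-m}A\,M^{-5m/2}.
\end{equation}
For a yes-instance, the assignment given by $m$ pairwise disjoint sets shows that $|T(\cN_0)|\ge\Lambda$.

\begin{sublemma}\label{s:no}
For a no-instance, $|T(\cN_0)|\le K_2^{m}A\,M^{-5m/2-\gamma m/2}$.
\end{sublemma}

\begin{proof}
The integral of $\xi^{j-3/2}e^{-\xi}$ over $[1,\infty)$ is positive and increases with $j$, while its integral over $[0,1]$ is at most $2$ for $j\ge1$. Hence
$$t(j)\le K_3\,2^j\int_1^\infty\xi^{j-3/2}e^{-\xi}\,d\xi$$
for all $j\ge0$. We substitute this into (\ref{eq:assign}), using a variable $\xi_i$ for the $i$-th factor. Let $\eta_u=\frac13\sum_{i:\,u\in C_i}\xi_i$. Then
$$\sum_\varphi\prod_i\xi_i^{|\varphi^{-1}(i)|}=\prod_{u\in U}(3\eta_u)^M\qquad\text{and}\qquad\sum_i\xi_i=\sum_{u\in U}\eta_u.$$
With $g(\eta)=\eta^Me^{-\eta}/M!$, it follows that
\begin{equation}\label{eq:integral}
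|T(\cN_0)|\le K_3^sA\int_{[1,\infty)^s}\prod_{u\in U}g(\eta_u)\prod_{i=1}^s\xi_i^{-3/2}\,d\xi.
\end{equation}
The function $g$ has integral $1$ over $[0,\infty)$, is increasing on $[0,M]$, and has maximum $g(M)\le M^{-1/2}$. Furthermore, $g(M/3)=(e^{2/3}/3)^Mg(M)\le(2/3)^M$. Since $\int_1^\infty\xi^{-3/2}d\xi=2$, the points at which some $\eta_u$ is at most $M/3$ contribute at most $2^s(2/3)^M$ to the integral in (\ref{eq:integral}).

At every other point, each element of $U$ lies in a set $C_i$ with $\xi_i\ge M/B$. Hence there is a set $Q$ of indices such that $\{C_i:i\in Q\}$ is an inclusion-minimal cover of $U$ and $\xi_i\ge M/B$ for all $i\in Q$. Fix a minimal cover $Q$. We bound the contribution of all points with $\xi_i\ge M/B$ for each $i\in Q$. By minimality, each $C_i$ with $i\in Q$ has an element $u_i$ that lies in no other set of the cover. Bound $\xi_i^{-3/2}$ by $(B/M)^{3/2}$ for each $i\in Q$, and bound $g(\eta_u)$ by $M^{-1/2}$ for each of the $3m-|Q|$ elements $u$ that are not of the form $u_i$. Among the variables indexed by $Q$, the number $\eta_{u_i}$ depends only on $\xi_i$. Thus, with the variables outside $Q$ fixed, integrating $g(\eta_{u_i})$ over $\xi_i$ gives at most $3$ for each $i\in Q$. Each remaining variable then gives a factor of $2$. Altogether, the contribution is at most
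$$(3B^{3/2})^s\,M^{-3|Q|/2-(3m-|Q|)/2}=(3B^{3/2})^s\,M^{-3m/2-|Q|}.$$

Now list the sets of the cover in any order. Those that contain three elements not covered earlier are pairwise disjoint, so there are at most $(1-\gamma)m$ of them. Therefore $3m\le2|Q|+(1-\gamma)m$, that is, $|Q|\ge m+\gamma m/2$. There are at most $2^s$ choices for $Q$, and $s\le Bm$. Since $(2/3)^M\le M^{-3m}$ for large $m$, this establishes (\ref{s:no}).\qed
\end{proof}

By (\ref{eq:yes}) and (\ref{s:no}), a no-instance with $m$ large satisfies
$$|T(\cN_0)|\le(K_1K_2m^{-\gamma})^m\Lambda\le\Lambda/8.$$
To widen this gap, let $\nu_0$ be the number of vertices of $\cN_0$, and let $R=(\nu_0+1)^{\lceil1/\delta\rceil}$. Obtain $\cN$ from any phylogenetic tree with $R$ leaves by replacing these leaves with copies of $\cN_0$ on pairwise disjoint leaf sets. Then $|T(\cN)|=|T(\cN_0)|^R$. Moreover, $\cN$ has $\nu\le R(\nu_0+1)\le R^{1+\delta}$ vertices, and so $\nu^{1-\delta}\le R$. An approximation of $|T(\cN)|$ within a factor of $2^R$ is at least $(\Lambda/2)^R$ for a yes-instance and at most $(\Lambda/4)^R$ for a no-instance. As $\cN$ and $\Lambda^R$ can be computed in polynomial time, the theorem follows.\qed
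\end{proof}

\end{document}
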